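\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Calder\'on constants for prescribed endpoint spaces]{On the Calder\'on constants of Banach couples with prescribed endpoint spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to an absolute factor, the largest relative Calder\'on constant of the couples which can be formed from four given Banach spaces. It is governed by a Gram--Schmidt type invariant, computed separately at each endpoint. The same invariant gives an optimal interpolation theorem for arbitrary couples, whose exponents we compute for $L^p$ spaces in arbitrary position. We prove the converse of Sedaev's theorem: if all couples formed from two infinite dimensional spaces are Calder\'on couples, then both spaces are isomorphic to Hilbert spaces. The relative version of this converse is false. We also answer a question of Ameur and Cwikel about finite dimensional real couples.
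\end{abstract}

\maketitle \tableofcontents

\section{Introduction}

The following theorem is due to Sedaev \cite{sed} and, with the constant $1$, to Ameur \cite{am}.

\begin{theorem}\label{sedaev}
Let $\vec A=(A_0,A_1)$ and $\vec B=(B_0,B_1)$ be regular couples of Hilbert spaces. Suppose that $a\in A_0+A_1$ and $b\in B_0+B_1$ satisfy
\begin{equation}\label{kk}
K(t,b;\vec B)\le K(t,a;\vec A)\quad\text{for all }t>0.
\end{equation}
Then $b=Ta$ for some linear operator $T:\vec A\to\vec B$ of norm at most $1$.
\end{theorem}

Here $K$ is Peetre's $K$-functional and $\|T\|=\max_{j=0,1}\|T\|_{A_j\to B_j}$. Two Banach couples are \emph{relative Calder\'on couples} if (\ref{kk}) always implies that $b=Ta$ for some bounded $T:\vec A\to\vec B$. The infimum of the uniform bounds for $\|T\|$ is the \emph{Calder\'on constant} $c(\vec A;\vec B)\le\infty$. When $\vec A=\vec B$ one speaks of a \emph{Calder\'on couple}. All interpolation spaces of such a couple are described by the $K$-functional. The $K$-divisibility theorem of Brudnyi and Krugljak \cite{bk} is also a statement of this kind. It bounds $c(\vec A;\vec B)$ by an absolute constant when $\vec A$ is a couple of weighted $L^1$ spaces and $\vec B$ is Gagliardo complete (see \cite[Section 2]{ac}).

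Theorem \ref{sedaev} is unusual in that it assumes nothing about the way in which the two spaces of a couple are placed relative to each other. Let us call $\vec A$ a \emph{realization} of a pair of Banach spaces $(X_0,X_1)$ if $A_j$ is isometric to $X_j$ for $j=0,1$. We ask what the geometry of the endpoint spaces implies for all of their realizations.

For lattices, when the only freedom is a change of weights, this is well understood. Couples of weighted $L^p$ spaces are Calder\'on couples \cite{sp}, and Ovchinnikov's optimal interpolation theorem \cite{ov3} describes the orbits of operators between any two of them. Cwikel and Nilsson \cite{cn} characterized the lattices all of whose weighted couples are relative Calder\'on couples by a condition on disjoint elements at each endpoint; see also \cite{an}. Outside this setting much less is known. The couple $(L^p,W^{1,p})$ is not a Calder\'on couple for $p\ne2$ \cite{cw}. For arbitrary couples there are the sufficient conditions of $\ell^1$ type of Cwikel \cite{cw} and Ovchinnikov \cite{ov1}. In finite dimensions, Brudnyi and Shteinberg \cite{bs} and Ameur and Cwikel \cite{ac} estimate Calder\'on constants by the Banach--Mazur distances to Hilbert couples, and so by the dimension.

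Our answer uses the following invariant. We write $[x_1,\dots,x_k]$ for the linear span, and put $\delta_k(x)=\dist(x_k,[x_1,\dots,x_{k-1}])$ for a sequence $x=(x_k)$.

\begin{definition}\label{tau}
Let $X,Y$ be Banach spaces and $1\le r\le\infty$. Then $\tau_r(X,Y)$ is the infimum of the constants $C$ with the following property. For all linearly independent $x_1,\dots,x_n\in X$ and all $y_1,\dots,y_n\in Y$ there is an operator $T:X\to Y$ such that
\[
Tx_k-y_k\in[y_1,\dots,y_{k-1}]\quad(1\le k\le n),\qquad
\|T\|\le C\,\big\|\big(\|y_k\|/\delta_k(x)\big)_k\big\|_{\ell^r}.
\]
We write $\tau=\tau_\infty$.
\end{definition}

The Hahn--Banach theorem gives $\tau_1(X,Y)=1$ always, and the Gram--Schmidt process gives $\tau(X,Y)=1$ for Hilbert spaces.

Our main result (Theorem \ref{main}) is that, for four spaces which are all infinite dimensional or all of the same finite dimension,
\begin{equation}\label{mainineq}
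\max_{j=0,1}\tau(X_j,Y_j)\ \le\ \sup c(\vec A;\vec B)\ \le\ 2500\max_{j=0,1}\tau(X_j,Y_j).
\end{equation}
The supremum is over all realizations $\vec A$ of $(X_0,X_1)$ and $\vec B$ of $(Y_0,Y_1)$. This is a counterpart, for arbitrary Banach spaces, of the theorem of Cwikel and Nilsson. The upper estimate is a special case of an interpolation theorem of Ovchinnikov's type for arbitrary couples (Theorem \ref{orbit}). Its hypotheses $\tau_{r_j}(A_j,B_j)<\infty$ cannot be weakened (Theorem \ref{sharp}). For $L^p$ and $L^q$ the best exponent is given by $1/r=|1/p-1/2|+|1/q-1/2|$ (Theorem \ref{lp}).

We also prove that Theorem \ref{sedaev} characterizes Hilbert spaces. If $X_0$ and $X_1$ are infinite dimensional and one of them is not isomorphic to a Hilbert space, then some realization of $(X_0,X_1)$ is not a Calder\'on couple (Theorem \ref{hilb}). The relative property behaves differently: it holds between every Hilbert couple and every couple of copies of the $2$-convexified Tsirelson space (Theorem \ref{tsir}). Thus the distance to Hilbert space does not determine the supremum in (\ref{mainineq}).

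Section \ref{prelim} contains the properties of $\tau_r$ that we need. The upper estimates are proved in Section \ref{upper}. Their key step is Lemma \ref{select}, which separates the two endpoints without any lattice structure or spectral theorem. In Section \ref{lower} we construct the extremal couples, and in Section \ref{examples} we treat the two classes of examples.

\section{\label{prelim}Definitions and preliminary results}

Banach spaces are non-zero, and the scalars may be real or complex. We write $r'$ for the exponent conjugate to $r$. For a finite rank operator $U:Y\to X$ we put
\[
\nu(U)=\inf\Big\{\sum\|y_i^*\|\,\|x_i\|:\ U=\sum y_i^*\otimes x_i\Big\},
\]
using finite sums only. Then $|\tr(TU)|\le\|T\|\nu(U)$ for every $T:X\to Y$.

A \emph{flag} is a finite or infinite sequence $(x_k)$ with $\|x_k\|=\delta_k(x)=1$ for all $k$. Every linearly independent sequence can be replaced by a flag with the same spans $[x_1,\dots,x_k]$. Given flags $(x_k)$ in $X$ and $(y_k)$ in $Y$ of the same length, we say that a bounded operator $S:X\to Y$ is \emph{triangular with diagonal $\mu$} if $Sx_k-\mu_ky_k\in[y_1,\dots,y_{k-1}]$ for all $k$.

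\begin{lemma}\label{dual}
For $C<\infty$ the following are equivalent.

(a) The property in Definition \ref{tau} holds.

(b) For all flags in $X$ and $Y$ of the same finite length, and all $\mu_k\ge0$, there is a triangular operator with diagonal $\mu$ and norm at most $C\|\mu\|_r$.

(c) For all finite rank $U:Y\to X$ and all $y_1,\dots,y_n$ in the unit ball of $Y$,
\begin{equation}\label{trace}
\big\|(\delta_k(Uy))_k\big\|_{r'}\le C\nu(U).
\end{equation}
\end{lemma}

\begin{proof}
To get (b) from (a), apply (a) to the vectors $\mu_ky_k$.

Assume (b). In (c) we may discard the $y_k$ with $\delta_k(Uy)=0$, and then append further vectors so that $(Uy_k)$ is a basis of the range of $U$. Apply (b) to flags with the same spans as $(Uy_k)$ and $(y_k)$, chosen with positive leading coefficients. The resulting $S$ satisfies
\[
SUy_k\in\mu_k\frac{\delta_k(Uy)}{\delta_k(y)}\,y_k+[y_1,\dots,y_{k-1}],
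\]
and the range of $SU$ lies in the span of the $y_k$. Since $\delta_k(y)\le1$, we obtain $\sum\mu_k\delta_k(Uy)\le\tr(SU)\le C\|\mu\|_r\nu(U)$. This is (c).

Assume (c). Let $x_k,y_k$ be as in Definition \ref{tau}, $\lambda_k=\|y_k\|/\delta_k(x)$ and $G=[y_1,\dots,y_n]$. By extending functionals we see that (\ref{trace}) also holds for operators $G\to X$. Consider the linear space of operators $U=\sum y_k^*\otimes x_k$, where $y_k^*\in G^*$ vanishes on $y_1,\dots,y_{k-1}$. For these, $Uy_k\in y_k^*(y_k)x_k+[x_1,\dots,x_{k-1}]$, so $|y_k^*(y_k)|\delta_k(x)\le\delta_k(Uy)$. Applying (\ref{trace}) to the normalized $y_k$ gives
\[
\Big|\sum y_k^*(y_k)\Big|\le C\|\lambda\|_r\,\nu(U).
\]
Extend the functional $U\mapsto\sum y_k^*(y_k)$ to $(G^*\otimes X,\nu)$ with the same bound. The extension is $U\mapsto\tr(TU)$ for some $T:X\to G$ with $\|T\|\le C\|\lambda\|_r$. Then $y^*(Tx_k-y_k)=0$ whenever $y^*$ vanishes on $y_1,\dots,y_{k-1}$, which proves (a).
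\end{proof}

By the Hahn--Banach theorem, (c) may be restated as
\begin{equation}\label{matrix}
\big\|(x_k^*(Uy_k))_k\big\|_{r'}\le C\nu(U)\quad\text{if }\|x_k^*\|,\|y_k\|\le1\text{ and }x_m^*(Uy_k)=0\text{ for }m>k.
\end{equation}

Put $g(Y)=\tau(\ell^2,Y)$. Orthogonalizing the $x_k$ in Definition \ref{tau} shows that $g(Y)$ is the least $C$ such that any $y_1,\dots,y_n$ in the unit ball of $Y$ can be replaced by vectors $\tilde y_k\in y_k+[y_1,\dots,y_{k-1}]$ satisfying
\begin{equation}\label{gs}
\Big\|\sum c_k\tilde y_k\Big\|\le C\|c\|_2\quad\text{for all scalars }c_k.
\end{equation}
We call $Y$ a \emph{Gram--Schmidt space} if $g(Y)<\infty$.

\begin{lemma}\label{perm}
(i) $\tau_r(X,Y)$ does not increase if $X$ or $Y$ is replaced by a subspace or a quotient. It is the supremum of its values on finite dimensional subspaces.

(ii) $\tau_r(X,Y)=\tau_r(Y^*,X^*)$.

(iii) If $X$ and $Y$ are infinite dimensional, then
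\[
\max\{g(X^*),g(Y)\}\le\tau(X,Y)\le g(X^*)g(Y).
\]

(iv) If $X,Y$ are infinite dimensional and $\tau_r(X,Y)=\infty$, then $\tau_r(X/F,Y/G)=\infty$ for all finite dimensional $F\subset X$ and $G\subset Y$.

(v) Gram--Schmidt spaces are reflexive.
\end{lemma}

\begin{proof}
Part (i) follows from (\ref{trace}) by extending functionals and lifting vectors. Note also that replacing $X$ or $Y$ by an isomorphic space changes $\tau_r$ by at most the Banach--Mazur distance.

For finite dimensional spaces, (ii) follows from (\ref{matrix}) by transposing and reversing the order. The general case follows from (i), since the dual of a finite dimensional subspace of $X$ (or of $X^*$) is a quotient of $X^*$ (or of $X$).

By (ii), $g(X^*)=\tau(X,\ell^2)$. The first inequality in (iii) now follows from (i) and Dvoretzky's theorem. For the second, use Lemma \ref{dual}(b) and pass through an orthonormal flag.

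For (iv), write $X=F\oplus X'$, so that $X'$ is isomorphic to $X/F$. Every finite dimensional subspace of $X$ lies in some $F\oplus E$ with $E\subset X'$ finite dimensional. Take finitely many functionals of norm one which $2$-norm $E$, and a subspace $F'\subset X'$ of their common kernel with $\dim F'=\dim F$. The distance from $F\oplus E$ to $F'\oplus E\subset X'$ is bounded independently of $E$. The same applies to $Y$, and (i) gives (iv).

For (v), let $Y$ be non-reflexive and $n=2^m$. By James' criterion \cite{ja} there are $y_k$ and $y_i^*$ of norm at most $1$ with $y_i^*(y_k)=1/2$ for $i\le k$ and $y_i^*(y_k)=0$ for $i>k$. For each dyadic interval $I\subset\{1,\dots,n\}$ with $|I|\ge2$, let $h_I$ be its Haar function, with values $\pm1$ on $I$. There is $y_I$ with $\|y_I\|\le8$ and $y_i^*(y_I)=h_I(i)$ for $i\le n$. The operator
\[
U=\sum_{i\le n}y_i^*\otimes\big(h_I(i)/n\big)_I:Y\to\ell^2
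\]
has $\nu(U)\le\sqrt m$ and $Uy_I=(|I|/n)e_I$. Since $\sum_I|I|/n=m$, (\ref{trace}) gives $g(Y)\ge\sqrt m/8$ for every $m$.
\end{proof}

\section{\label{upper}Upper estimates for arbitrary couples}

\subsection{An optimal interpolation theorem}
The elements $b$ in the next theorem are those given by the method of means with a functional parameter. The case $r_0=r_1=1$ is the classical one.

\begin{theorem}\label{orbit}
Let $\vec A$ and $\vec B$ be Banach couples, $a\in A_0+A_1$ and $1\le r_0,r_1\le\infty$. Let $u_k,v_k$ be positive numbers, indexed by an interval of $\mathbb Z$, such that
\begin{equation}\label{uv}
u_{k+1}\ge2u_k,\qquad v_{k+1}\le v_k/2,\qquad K(u_k/v_k,a;\vec A)\ge u_k.
\end{equation}
Let $b=\sum b_k$ with $b_k\in B_0\cap B_1$. Put $\lambda^0_k=\|b_k\|_{B_0}/u_k$ and $\lambda^1_k=\|b_k\|_{B_1}/v_k$, and suppose that
\[
\Lambda:=\max_{j=0,1}\tau_{r_j}(A_j,B_j)\,\|\lambda^j\|_{r_j}<\infty.
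\]
Assume that the sum is finite, or that $r_0,r_1<\infty$, or that $B_0$ and $B_1$ are reflexive. Then there is $T:\vec A\to\vec B$ with $Ta=b$ and $\|T\|\le400\Lambda$.
\end{theorem}

The series converges in $B_0+B_1$, because the $\lambda^j$ are bounded. We shall argue by trace duality; for the use of nuclear operators in Hilbert couples compare \cite{ov2}. The main work is done by the following lemma, in which $Q=16$.

\begin{lemma}\label{select}
Let $u_k,v_k>0$ $(1\le k\le n)$ satisfy $u_{k+1}\ge Q^4u_k$ and $v_{k+1}\le Q^{-4}v_k$. Let $\alpha_1,\dots,\alpha_n$ be linear functionals on $A_0+A_1$ with $\|\alpha_m\|_{A_0^*}\le1/u_m$ and $\|\alpha_m\|_{A_1^*}\le1/v_m$. Suppose that $\xi_k\in A_0$ and $\zeta_k\in A_1$ are such that
\[
\alpha_m(\xi_k)+\alpha_m(\zeta_k)=\eta_k
\]
does not depend on $m$. Then there are sets $S_0,S_1\subset\{1,\dots,n\}$ for which
\begin{align*}
\sum_k|\eta_k|\le{}&10\sum_{k\in S_0}u_k^{-1}\dist_{A_0}\big(\xi_k,[\xi_l:l\in S_0,\ l>k]\big)\\
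&+10\sum_{k\in S_1}v_k^{-1}\dist_{A_1}\big(\zeta_k,[\zeta_l:l\in S_1,\ l<k]\big).
\end{align*}
\end{lemma}

\begin{proof}
Let $h_k$ be the largest of the numbers
\[
Q^{2(m-k)}|\alpha_m(\xi_k)|\quad(m\ge k)\qquad\text{and}\qquad Q^{2(k-m)}|\alpha_m(\zeta_k)|\quad(m\le k).
\]
Taking $m=k$ gives $|\eta_k|\le2h_k$. Hence
\begin{equation}\label{col}
|\alpha_m(\xi_k)|\le Q^{-2(m-k)}h_k\quad(m\ge k),\qquad|\alpha_m(\xi_k)|\le3h_k\quad(m<k).
\end{equation}
Ignore the $k$ with $h_k=0$. For each remaining $k$ choose a term at which the maximum is attained. Let $m_k$ be its index and $d_k=|m_k-k|$. Say that $k$ has type $0$ or $1$ according as this term involves $\xi_k$ or $\zeta_k$.

Go through the indices in decreasing order of $h_kQ^{d_k}$. Select $k$ if the interval $I_k=[k-d_k,k+d_k]$ is disjoint from the intervals of the indices already selected. Let $S$ be the selected set. For every $l$ there is $k\in S$ with $h_lQ^{d_l}\le h_kQ^{d_k}$ and $|k-l|\le d_k+d_l$. For this $k$ we have $h_l\le h_kQ^{2d_k-|k-l|}$. Summing over $l$,
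\begin{equation}\label{vitali}
\sum_l|\eta_l|\le2\sum_lh_l\le\frac{34}{15}\sum_{k\in S}h_kQ^{2d_k}.
\end{equation}

Let $S_j$ consist of the indices in $S$ of type $j$. For $k\in S_0$ we have $m_k=k+d_k$. Put $\psi_k=Q^{m_k}\alpha_{m_k}$ and $D_k=|\psi_k(\xi_k)|=h_kQ^{k-d_k}$. Let $i\in S_0$ be different from $k$. Since $I_i$ and $I_k$ are disjoint, (\ref{col}) gives
\begin{align*}
m_i&>m_k&&\text{and}&|\psi_i(\xi_k)|&\le D_kQ^{m_k-m_i}&&\text{if }i>k,\\
m_i&<k-d_k&&\text{and}&|\psi_i(\xi_k)|&\le3D_kQ^{m_i-(k-d_k)}&&\text{if }i<k.
\end{align*}
The $m_i$ are distinct integers, so $\sum_{i\ne k}|\psi_i(\xi_k)|\le\frac4{15}D_k\le\frac12D_k$.

Now fix $k\in S_0$ and let $\xi=\sum_{l\ge k}c_l\xi_l$ with $c_k=1$; here and below $l$ and $i$ run through $S_0$. The diagonal dominance just proved gives
\[
\sum_{i\ge k}|\psi_i(\xi)|\ge\frac12\sum_{l\ge k}|c_l|D_l\ge\frac12h_kQ^{k-d_k}.
\]
On the other hand,
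\[
\sum_{i\ge k}\|\psi_i\|_{A_0^*}\le u_k^{-1}\sum_{m\ge m_k}Q^{m-4(m-k)}\le2u_k^{-1}Q^{k-3d_k}.
\]
Consequently $h_kQ^{2d_k}\le4u_k^{-1}\|\xi\|_{A_0}$. The corresponding estimate for $S_1$ follows by reversing the order of the indices and interchanging $(u,\xi)$ with $(v,\zeta)$. Substituting both in (\ref{vitali}) proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orbit}]
Suppose first that the index set is $\{1,\dots,n\}$ and that the ratios $2$ in (\ref{uv}) can be replaced by $Q^4=2^{16}$. By the Hahn--Banach theorem there are functionals $\alpha_m$ with $\alpha_m(a)=1$ and $|\alpha_m(x)|\le K(u_m/v_m,x;\vec A)/u_m$. They satisfy the norm bounds of Lemma \ref{select}.

For an $n\times n$ matrix $c$ put $T_c=\sum c_{mk}\,\alpha_m\otimes b_k$. Let $\mathcal C$ be the affine set of matrices with $\sum_mc_{mk}=1$ for each $k$. Then $T_ca=b$ for all $c\in\mathcal C$. Let $M$ be the minimum of the seminorm $\|T_c\|_{\vec A\to\vec B}$ on $\mathcal C$. There is a linear functional $L$, dominated by this seminorm, which is identically $M$ on $\mathcal C$.

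The seminorm is the supremum of the moduli of the functionals $c\mapsto y^*(T_cx)$, where $\|x\|_{A_j}\le1$, $\|y^*\|_{B_j^*}\le1$ and $j=0,1$. So $L$ belongs to their closed absolutely convex hull. As the dimension is finite, $L$ belongs to twice their absolutely convex hull. This means that there are finite rank operators $U_j:B_j\to A_j$ with $\nu(U_0)+\nu(U_1)\le2$ and
\[
L(c)=\sum_{m,k}c_{mk}\big(\alpha_m(U_0b_k)+\alpha_m(U_1b_k)\big).
\]
Since $L$ is constant on $\mathcal C$, the coefficient of $c_{mk}$ is a number $\eta_k$ independent of $m$, and $M=\sum\eta_k$.

Apply Lemma \ref{select} with $\xi_k=U_0b_k$ and $\zeta_k=U_1b_k$. List the vectors $b_k/\|b_k\|_{B_0}$, $k\in S_0$, $b_k\ne0$, in decreasing order of $k$. By (\ref{trace}) and H\"older's inequality, the sum over $S_0$ is at most $\|\lambda^0\|_{r_0}\tau_{r_0}(A_0,B_0)\nu(U_0)$. The sum over $S_1$ is estimated in the same way, using increasing order. Thus $M\le20\Lambda$.

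A general finite sum splits into $16$ sums of this kind, according to the residue of $k$ modulo $16$. This gives the bound $320\Lambda$.

If $r_0,r_1<\infty$, exhaust the index set by finite intervals $J_1\subset J_2\subset\cdots$ such that the value of $\Lambda$ for the terms outside $J_m$ is at most $2^{-m-2}\Lambda$. Add the operators obtained for $J_1,J_2\setminus J_1,\dots$. Their sum has norm at most $400\Lambda$.

If $B_0$ and $B_1$ are reflexive, take the operators obtained for an exhausting sequence of finite intervals, and pass to pointwise weak limits in $B_0$ and in $B_1$ along a free ultrafilter. The two limits agree on $A_0\cap A_1$ and define the required $T$.
\end{proof}

\subsection{Calder\'on constants}

\begin{theorem}\label{cald}
If $B_0$ and $B_1$ are reflexive, then $c(\vec A;\vec B)\le2500\max_j\tau(A_j,B_j)$.
\end{theorem}

\begin{proof}
Assume (\ref{kk}) with $a\ne0$, and put $\varphi(t)=K(t,a;\vec A)$. We use the standard discretization of $\varphi$ (cf.\ \cite{bk,jan}). Starting from $t_0=1$, choose an increasing sequence $t_k$, continued in both directions for as long as possible, such that $u_k=\varphi(t_k)$ and $v_k=\varphi(t_k)/t_k$ satisfy
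\[
\min\{u_{k+1}/u_k,\ v_k/v_{k+1}\}=2.
\]
For consecutive indices $k,k+1$ there is a decomposition
\begin{equation}\label{fg}
b=f_k+g_k,\qquad\|f_k\|_{B_0}\le4u_k,\qquad\|g_k\|_{B_1}\le4v_{k+1}.
\end{equation}
Indeed, take a decomposition which is optimal up to a factor $2$ at $t_{k+1}$ if $u_{k+1}=2u_k$, and at $t_k$ otherwise.

Suppose that there is a last index $N$. Then either $\varphi\le2u_N$ everywhere, or $\varphi(t)/t\ge v_N/2$ everywhere. Put $v_{N+1}=v_N/2$. In the first case reflexivity gives $b\in B_0$ and $\|b\|_{B_0}\le2u_N$, so (\ref{fg}) holds with $f_N=b$, $g_N=0$. In the second case a nearly optimal decomposition at $t_N$ gives (\ref{fg}). Moreover, the seminorm $p(x)=\lim_{t\to\infty}K(t,x;\vec A)/t$ vanishes on $A_0$, is at most $\|x\|_{A_1}$ on $A_1$, and satisfies $p(a)\ge v_N/2$. So by the Hahn--Banach theorem a rank one operator $\vec A\to\vec B$ of norm at most $4$ maps $a$ to $g_N$.

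A first index $N'$ is treated symmetrically. With $u_{N'-1}=u_{N'}/2$ we obtain (\ref{fg}) for $k=N'-1$, where $f_{N'-1}$ is the image of $a$ under an operator of norm at most $4$.

Put $b_k=f_k-f_{k-1}=g_{k-1}-g_k$. Then $\|b_k\|_{B_0}\le6u_k$ and $\|b_k\|_{B_1}\le6v_k$. Also $b=f_{N'-1}+\sum b_k+g_N$, where an end term is omitted if the sequence is infinite in that direction. Theorem \ref{orbit} gives the bound $2400\max_j\tau(A_j,B_j)+8$. Since $\tau\ge1$, the proof is complete.
\end{proof}

\section{\label{lower}Extremal couples}

\subsection{Couples constructed from flags}
Rapidly varying weights were used in \cite{bs} and \cite{ac} to estimate Calder\'on constants of sequence spaces. The next lemma attaches such weights to an arbitrary flag.

\begin{lemma}\label{flag}
Let $(x_k)$ and $(y_k)$ be flags in $X_0$ and $Y_0$, both indexed by $\{1,\dots,n\}$ or both by $\mathbb N$. Let $X_1$ and $Y_1$ have dimension at least the length of the flags. Fix $0<\eps<1$ and $\sigma\in\{1,2\}$, and put $\kappa=1+\eps$. There are realizations $\vec A$ of $(X_0,X_1)$ and $\vec B$ of $(Y_0,Y_1)$, an element $a\in A_0$ and, for each sequence $\mu$ with $|\mu_k|\le1$, an element $b\in B_0$, with the following properties.

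(i) $K(t,b;\vec B)\le\kappa^4K(t,a;\vec A)$ for all $t>0$.

(ii) $b$ has a representation as in Theorem \ref{orbit}, satisfying (\ref{uv}), in which $\lambda^0_{-k}=\kappa^2|\mu_k|$ and $\lambda^1_{-k}\le\kappa^3\sigma^{-k}$.

(iii) If $T:\vec A\to\vec B$ and $Ta=b$, then there is a triangular operator $S:X_0\to Y_0$ with diagonal $\mu$ and $\|S\|\le\kappa\|T\|+\eps$.

(iv) If $(x_k)$ is infinite with dense span and $X_1$ is separable, then $A_1$ is compactly and densely embedded in $A_0$; likewise for $\vec B$. If $X_j=Y_j$, $x_k=y_k$ and $\sigma=1$, then $\vec A=\vec B$.
\end{lemma}

\begin{proof}
Let $F_k=[x_1,\dots,x_k]$ and $G_k=[y_1,\dots,y_k]$. Choose $x_k^*\in X_0^*$ of norm one which vanishes on $F_{k-1}$ and has $x_k^*(x_k)=1$. There are vectors $x_k'=x_k+\sum_{i<k}\gamma_{ik}x_i$ biorthogonal to the $x_k^*$. Put $\Gamma_k=1+\sum_{i<k}|\gamma_{ik}|$. Choose positive numbers $s_k$ decreasing so rapidly that
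\begin{equation}\label{small}
\eps_k:=\sum_{i\ne k}\min\Big\{\frac{s_i}{s_k},\frac{s_k}{s_i}\Big\}\quad\text{satisfies}\quad\kappa^2\sigma^k\Gamma_k\eps_k\le2^{-k}\eps,
\end{equation}
and put $w_k=s_k^2$. Then $s_{k+1}\le s_k/2$ and $\sum_{i>k}\sigma^iw_i\le\eps\sigma^kw_k$. The last inequality also holds with $1$ in place of $\sigma$.

By Auerbach's lemma, or Pe\l czy\'nski's theorem \cite{pe} in the infinite case, there is a biorthogonal system $(z_k,z_k^*)$ in $X_1$ with $\|z_k^*\|=1$ and $\|z_k\|\le\kappa$, such that the $z_k^*$ separate the points of the closed span $Z$ of the $z_k$. In the infinite separable case we may take $Z=X_1$. Define a compact operator $W:Z\to X_0$ by
\[
Wz=\sum w_kz_k^*(z)x_k.
\]
If $Wz=0$, then taking the distance to $F_{k-1}$ gives $w_k|z_k^*(z)|\le\eps w_k\sup_i|z_i^*(z)|$ for every $k$. Hence $z=0$. So $X_0$ and $X_1$ both embed injectively in $(X_0\oplus X_1)/\{(Wz,-z):z\in Z\}$. Their images form the couple $\vec A$, with $A_0\cap A_1=WZ$. Construct $\vec B$ in the same way, using $(y_k)$ and the weights $\sigma^kw_k$. Then (iv) is clear, and
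\[
\|x_k\|_{A_1}\le\kappa/w_k,\qquad\|y_k\|_{B_1}\le\kappa\sigma^{-k}/w_k.
\]
For $z\in Z$ we have $\dist(Wz,F_{k-1})\le\kappa w_k\|z\|$. In any decomposition of an element of $A_0$, the $A_1$ part lies in $WZ$. Therefore, for $x\in A_0$ and, by the same argument, for $y\in B_0$,
\begin{equation}\label{distK}
\dist_{A_0}(x,F_{k-1})\le\kappa K(w_k,x),\qquad\dist_{B_0}(y,G_{k-1})\le\kappa\sigma^kK(w_k,y).
\end{equation}

Put $a=\sum s_kx_k$ and $b=\sum\mu_ks_ky_k$. Estimating term by term,
\begin{equation}\label{err}
K(w_k,a-s_kx_k)\le\kappa\eps_ks_k,\qquad K(w_k,b-\mu_ks_ky_k)\le\kappa\eps_ks_k.
\end{equation}
By (\ref{distK}) and (\ref{small}) it follows that $K(w_k,a)\ge(\kappa^{-1}-\kappa\eps_k)s_k\ge\kappa^{-2}s_k$. This gives (ii), with $u_{-k}=\kappa^{-2}s_k$, $v_{-k}=\kappa^{-2}/s_k$ and $b_{-k}=\mu_ks_ky_k$.

Next, $K(t,b)\le\kappa\psi(t)$, where $\psi(t)=\sum s_i\min\{1,t/w_i\}$. We have $\psi(w_k)=(1+\eps_k)s_k\le\kappa^3K(w_k,a)$. The function $\psi$ is affine between consecutive $w_k$ and constant on $[w_1,\infty)$. In the finite case it is linear on $(0,w_n]$. Since $K(\cdot,a)$ is positive, concave and non-decreasing, $\psi\le\kappa^3K(\cdot,a)$ everywhere. This proves (i).

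Finally let $Ta=b$ and $M=\|T\|$. By (\ref{err}), $K(w_k,Tx_k-\mu_ky_k)\le\kappa(M+1)\eps_k$. For $i<k$ we have $K(w_k,Tx_i)\le\kappa Mw_k/w_i\le\kappa M\eps_k$. So (\ref{distK}) and (\ref{small}) provide $e_k\in Y_0$ with
\[
Tx_k'-\mu_ky_k-e_k\in G_{k-1},\qquad\|e_k\|\le2^{-k}\eps(M+1).
\]
The operator $S=T|_{A_0}-\sum x_k^*\otimes e_k$ satisfies $Sx_k'-\mu_ky_k\in G_{k-1}$ for all $k$. It is therefore triangular with diagonal $\mu$, and (iii) follows.
\end{proof}

\subsection{The largest Calder\'on constant}
We first show that the hypotheses on the endpoints in Theorem \ref{orbit} are necessary. By symmetry it suffices to consider the endpoint $j=0$.

\begin{theorem}\label{sharp}
Let $X_0,X_1,Y_0,Y_1$ be infinite dimensional, and let $\tau_r(X_0,Y_0)=\infty$. Then there are realizations $\vec A$, $\vec B$ and elements $a$, $b=\sum b_k$ satisfying (\ref{kk}) and (\ref{uv}), with $\lambda^0\in\ell^r$ and $\lambda^1\in\ell^1$, such that no operator $T:\vec A\to\vec B$ maps $a$ to $b$. If $X_0$ and $X_1$ are separable, $A_1$ can be taken compactly and densely embedded in $A_0$; likewise for $\vec B$.
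\end{theorem}

\begin{proof}
We construct infinite flags in $X_0$ and $Y_0$, together with a sequence $\mu$, in stages. Let $F$ and $G$ be the spans of the vectors chosen before stage $m$. By Lemmas \ref{perm}(iv) and \ref{dual}, there are flags of equal finite length in $X_0/F$ and $Y_0/G$, and a diagonal $\mu^{(m)}$ with $\|\mu^{(m)}\|_r\le2^{-m}$, for which every triangular operator has norm greater than $m$. Append norm one liftings of these vectors to our flags, and append $\mu^{(m)}$ to $\mu$. Then append one more vector to each flag, with diagonal entry $0$. If the space is separable, choose this vector so that the span contains the $m$th term of a fixed dense sequence.

A triangular operator with diagonal $\mu$ would map each $F$ into the corresponding $G$, and would induce an operator of norm greater than $m$ between the quotients. So no such operator exists. Apply Lemma \ref{flag} with $\sigma=2$, and divide $b$ by $\kappa^4$.
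\end{proof}

\begin{theorem}\label{main}
Let $X_0,X_1,Y_0,Y_1$ be Banach spaces which are all infinite dimensional or all of the same finite dimension. Then (\ref{mainineq}) holds. In the infinite dimensional case the following are equivalent.

(a) Every realization of $(X_0,X_1)$ and every realization of $(Y_0,Y_1)$ are relative Calder\'on couples.

(b) $\tau(X_0,Y_0)$ and $\tau(X_1,Y_1)$ are finite.

(c) $X_0^*$, $X_1^*$, $Y_0$ and $Y_1$ are Gram--Schmidt spaces.
\end{theorem}

\begin{proof}
If the right side of (\ref{mainineq}) is finite, then $Y_0$ and $Y_1$ are reflexive, by Lemma \ref{perm}(iii) and (v) or because they are finite dimensional. So the upper estimate follows from Theorem \ref{cald}.

Let $C$ be larger than the supremum in (\ref{mainineq}). Take finite flags in $X_0$ and $Y_0$ and a diagonal with $\|\mu\|_\infty\le1$. Lemma \ref{flag}(i) and (iii), with $\eps$ small, give a triangular operator of norm at most $C$. Hence $\tau(X_0,Y_0)\le C$ by Lemma \ref{dual}. Interchanging the two spaces in each couple gives $\tau(X_1,Y_1)\le C$.

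Finally, (b) implies (a) by (\ref{mainineq}), and (a) implies (b) by Theorem \ref{sharp}. The equivalence of (b) and (c) is Lemma \ref{perm}(iii).
\end{proof}

\begin{remark}
Take $X_0=X_1=\ell^2$. The source couple in Theorem \ref{sharp} is then a couple of weighted $\ell^2$ spaces, by the spectral theorem. So, for infinite dimensional $Y_0$ and $Y_1$, weighted $L^1$ couples can be replaced by weighted $L^2$ couples in the operator form of the $K$-divisibility theorem, for all realizations of $(Y_0,Y_1)$, exactly when both are Gram--Schmidt spaces.
\end{remark}

Let $c_n(\mathbb K)$ be the supremum of $c(\vec A;\vec B)$ over couples of spaces of dimension at most $n$ over the field $\mathbb K$. Ameur and Cwikel \cite[Section 3.3]{ac} proved that $c_n(\mathbb C)=n$ and $n/\sqrt2\le c_n(\mathbb R)\le n$, and asked whether $c_n(\mathbb R)=n$.

\begin{corollary}
$c_n(\mathbb R)=n$ for every $n$.
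\end{corollary}

\begin{proof}
The identity $U:\ell^1_n\to\ell^\infty_n$ is the average of $e\otimes e$ over $e\in\{-1,1\}^n$, so $\nu(U)\le1$. Testing (\ref{trace}) on the unit vectors gives $\tau(\ell_n^\infty,\ell_n^1)\ge n$. Now use the left inequality in (\ref{mainineq}).
\end{proof}

\begin{question}
Can the constant $2500$ in (\ref{mainineq}) be replaced by $1$?
\end{question}

\subsection{The converse of Sedaev's theorem}

\begin{theorem}\label{hilb}
Let $X_0$ and $X_1$ be infinite dimensional Banach spaces. Every realization of $(X_0,X_1)$ is a Calder\'on couple if and only if $X_0$ and $X_1$ are both isomorphic to Hilbert spaces. If both are separable and $X_0$ is not isomorphic to a Hilbert space, there is a realization which is not a Calder\'on couple and in which $A_1$ is compactly and densely embedded in $A_0$.
\end{theorem}

We use the theorem of Lindenstrauss and Tzafriri \cite{lt} that a Banach space whose finite dimensional subspaces are uniformly complemented is isomorphic to a Hilbert space. The idea of reaching it through traces on invariant subspaces comes from the characterization of Hilbert spaces by eigenvalues of nuclear operators in \cite{jkmr}.

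\begin{lemma}\label{proj}
Let $V$ be a Banach space and $m\ge1$. Suppose that for every finite flag in $V$, used as both the source and the target flag, and every diagonal of zeros and ones, there is a triangular operator on $V$ of norm at most $m$. Then $V$ is isomorphic to a Hilbert space.
\end{lemma}

\begin{proof}
Let $E\subset V$ be finite dimensional, and let $U:E\to V$ satisfy $UE\subset E$. Take any representation $U=\sum e_i^*\otimes v_i$. Extend the $e_i^*$ to $V$ with the same norms, obtaining an operator $\widetilde U$ on $V$.

The space $D=E+\widetilde UV$ is finite dimensional and $\widetilde U$-invariant. It has a chain of $\widetilde U$-invariant subspaces $0=D_0\subset\dots\subset D_l=D$, passing through $E$, whose successive quotients have dimension at most $2$. Choose a flag spanning $D$ whose initial spans include all the $D_i$. Let $S$ be triangular, with $\|S\|\le m$, and with diagonal equal to $1$ for the first $\dim E$ indices and to $0$ afterwards.

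On each $D_i/D_{i-1}$ the operator $S$ acts as $I+N$ if $D_i\subset E$ and as $N$ otherwise, where $N^2=0$. Hence $P=3S^2-2S^3$ acts there as $I$ and as $0$ respectively. Since $P\widetilde U$ has range in $D$ and preserves the chain, $\tr(P\widetilde U)$ equals the trace of $U:E\to E$. Thus $|\tr U|\le5m^3\nu(U)$, where $\nu$ is computed for $U:E\to V$.

Extend the functional $\tr$ to $(E^*\otimes V,\nu)$ with the same bound. The extension is given by an operator $V\to E$ of norm at most $5m^3$ which is the identity on $E$. So the theorem of Lindenstrauss and Tzafriri applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hilb}]
Sufficiency is Sedaev's theorem, and is also contained in Theorem \ref{cald}. For necessity we may suppose, by symmetry, that $X_0$ is not isomorphic to a Hilbert space. Then neither is $X_0/F$, for any finite dimensional $F$.

Repeat the construction in the proof of Theorem \ref{sharp} with a single flag, using Lemma \ref{proj} for $V=X_0/F$ at stage $m$. This produces an infinite flag in $X_0$, with dense span if $X_0$ is separable, and a sequence of zeros and ones which is not the diagonal of any triangular operator. Lemma \ref{flag}, with $Y_j=X_j$ and $\sigma=1$, gives the required couple.
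\end{proof}

\section{\label{examples}Two classes of examples}

\subsection{$L^p$ spaces in arbitrary position}
Here $L^p$ may be an ordinary Lebesgue space or a Schatten class.

\begin{theorem}\label{lp}
Let $1\le p,q\le\infty$ and
\[
\frac1r=\Big|\frac1p-\frac12\Big|+\Big|\frac1q-\frac12\Big|.
\]
If $X$ is a subspace of a quotient of $L^p$ and $Y$ is a subspace of a quotient of $L^q$, then $\tau_r(X,Y)=1$. If $L^p$ and $L^q$ are infinite dimensional, then $\tau_\rho(L^p,L^q)=\infty$ for every $\rho>r$.
\end{theorem}

\begin{proof}
For the first assertion we may assume that $X=L^p$, $Y=L^q$ and $r>1$. Put $s=\min\{q,q'\}$ and $t=\min\{p,p'\}$, so that $1/s+1/t=2-1/r'$. For any matrix $O$ which is a contraction on $\ell^2$,
\begin{equation}\label{orth}
\Big(\sum_i\Big\|\sum_kO_{ik}y_k\Big\|_Y^2\Big)^{1/2}\le\Big(\sum_k\|y_k\|_Y^s\Big)^{1/s}.
\end{equation}
Indeed, this holds with $s=1$ in every Banach space and with $s=2$ in Hilbert space, and the general case follows by complex interpolation. The real case follows from the complex one. The same inequality holds in $X^*$ with exponent $t$.

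Let $U$, $x_k^*$ and $y_k$ be as in (\ref{matrix}), and put $\beta_k=|x_k^*(Uy_k)|$. Take a representation $U=\sum f_i\otimes z_i$, normalized so that $\|f_i\|=\|z_i\|$, and put $N=\sum\|f_i\|\,\|z_i\|$. Consider the matrices
\[
L=\big(\beta_m^{r'/t}x_m^*(z_i)\big)_{m,i},\qquad R=\big(\beta_k^{r'/s}f_i(y_k)\big)_{i,k},
\]
and put $\Sigma=\sum\beta_k^{r'}$. Pairing $R$ with a contraction and using (\ref{orth}) shows that the trace norm of $R$ is at most $N^{1/2}\Sigma^{1/s}$. Similarly that of $L$ is at most $N^{1/2}\Sigma^{1/t}$.

The matrix $LR$ is triangular, and its diagonal entries have moduli $\beta_k^{2r'}$. Write $s_k(\cdot)$ for the singular numbers. The inequalities of Weyl and Horn \cite[Chapter II]{gk} give
\[
\Sigma\le\sum s_k(LR)^{1/2}\le\sum\big(s_k(L)s_k(R)\big)^{1/2}\le\big(N\Sigma^{2-1/r'}\big)^{1/2}.
\]
Thus $\Sigma^{1/r'}\le N$, which is (\ref{matrix}) with $C=1$.

For the second assertion let $n=2^m$, and let $H$ be a symmetric $n\times n$ Hadamard matrix with columns $h_k$. Regard $I$ and $H$ as operators $\ell_n^q\to\ell_n^p$. The representations
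\[
I=\sum e_k\otimes e_k=n^{-1}\sum h_k\otimes h_k,\qquad H=\sum h_k\otimes e_k=\sum e_k\otimes h_k
\]
give $\nu(I)\le\min\{n,n^{1/q'+1/p}\}$ and $\nu(H)\le\min\{n^{1+1/q'},n^{1+1/p}\}$. Choose $U$ and the unit vectors $y_k$ as follows:
\[
\begin{array}{c|ccc}
 & U & y_k & Uy_k\\ \hline
q\le2\le p & I & e_k & e_k\\
p,q\le2 & n^{-1/p}H & e_k & n^{-1/p}h_k\\
p,q\ge2 & n^{1/q-1}H & n^{-1/q}h_k & e_k\\
p\le2\le q & n^{1/q-1/p}I & n^{-1/q}h_k & n^{-1/p}h_k
\end{array}
\]
In every case $\delta_k(Uy)=1$ and $\nu(U)\le n^{1-1/r}$. By (\ref{trace}), $\tau_\rho(\ell_n^p,\ell_n^q)\ge n^{1/r-1/\rho}$. Lemma \ref{perm}(i) completes the proof.
\end{proof}

Thus Theorem \ref{orbit} applies, with these exponents, to all couples of Sobolev spaces, Hardy spaces or Schatten classes with indices in $(1,\infty)$. By Theorem \ref{sharp} neither exponent can be increased for realizations of $L^p$ spaces. For weighted $L^p$ couples, Ovchinnikov's exponent is $1/r=\max\{1/q-1/p,0\}$. When $q\le2\le p$ the two exponents agree, so in this range arbitrary position causes no loss.

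\subsection{A Gram--Schmidt space which is not a Hilbert space}
Let $T^{(2)}$ be the real $2$-convexified Tsirelson space \cite{cs}. It contains no isomorphic copy of $\ell^2$.

\begin{theorem}\label{tsir}
$T^{(2)}$ is a Gram--Schmidt space. Consequently $c(\vec A;\vec B)$ is bounded by an absolute constant whenever $B_0,B_1$ are subspaces of quotients of $T^{(2)}$, and each of $A_0,A_1$ is a Hilbert space or a subspace of a quotient of $(T^{(2)})^*$.
\end{theorem}

We need the following known facts. The unit vectors $e_i$ form an unconditional basis of $T^{(2)}$, and the norm is dominated by the $\ell^2$ norm. The space is $2$-convex and $q$-concave for $q>2$. So it has an equivalent norm with modulus of smoothness of power type $2$ \cite[1.d.8 and 1.f.1]{lt2}. For this norm, which we use from now on, there is $D\ge1$ with
\begin{equation}\label{smooth}
\|y+z\|^2+\|y-z\|^2\le2\|y\|^2+D\|z\|^2
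\end{equation}
(see \cite{bcl}). Moreover:
\begin{quote}
$(*)$ For every increasing primitive recursive function $f$, the subspaces of $\overline{\operatorname{span}}\{e_i:i>M\}$ of dimension at most $f(M)$ are isomorphic to Hilbert spaces, with a constant independent of $M$.
\end{quote}
For $f(M)=M$ see \cite{jo,cs}. The general case follows from this and Bellenot's theorem \cite{be} that $(e_{f(i)})$ is equivalent to $(e_i)$.

\begin{proof}[Proof of Theorem \ref{tsir}]
The second assertion follows from the first by Lemma \ref{perm} and Theorem \ref{cald}. To prove the first, put
\[
N(M)=(3M^2)^{2M},\qquad M_1=4,\qquad M_{m+1}=(3M_m)^{N(M_m)}.
\]
Then $M_m\ge2^{m+1}$, and $N(M_{m+1})$ is a fixed primitive recursive function of $M_m$. Increase $D$ so that it is a constant in $(*)$ for this function, so that $\|y\|\le D\|y\|_{\ell^2}$, and so that all coordinate functionals $e_i^*$ and coordinate projections have norm at most $D$.

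Let $y_1,\dots,y_n$ lie in the unit ball. We may assume that they are distinct, since a repeated vector can be replaced by $0$ in (\ref{gs}). We define sets $\Phi_1\subset\Phi_2\subset\cdots$ in the dual unit ball, with $|\Phi_m|\le2M_m$ and with $e_i^*/D\in\Phi_m$ for $i\le M_m$. Let $\Phi_1$ consist of these functionals only. Given $\Phi_m$, put
\[
J_m=\Big\{k:\ \max_{\phi\in\Phi_m}|\phi(y_k-y_i)|>M_m^{-2}\text{ for all }i<k\Big\}.
\]
Counting separated points in a cube gives $|J_m|\le N(M_m)$. The sets $J_m$ increase. Put $L_1=J_1$ and $L_m=J_m\setminus J_{m-1}$. For $k\in L_1$ let $y_k'=y_k$. For $k\in L_m$ with $m\ge2$, let $y_k'=y_k-y_i$, where $i<k$ is such that $|\phi(y_k')|\le M_{m-1}^{-2}$ for all $\phi\in\Phi_{m-1}$. Let $E_m=[y_k':k\in L_m]$.

Using a net in the unit sphere, choose at most $(1+2^{m+2})^{|J_m|}$ functionals of norm one which norm $E_1+\dots+E_m$ up to the factor $1-2^{-m-1}$. Adjoin these and the required coordinate functionals to $\Phi_m$, to obtain $\Phi_{m+1}$. Then $|\Phi_{m+1}|\le2M_{m+1}$, and the induction continues. Since the $y_k$ are distinct, every $k$ belongs to some $L_m$.

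Fix $m\ge1$, and let $P$ be the projection onto the coordinates $i>M_m$. By $(*)$ there is a Hilbert norm on $PE_{m+1}$ with $\|z\|\le|z|\le D\|z\|$. Define a Hilbert norm on $E_{m+1}$ by
\[
|z|_m^2=|Pz|^2+M_m^2\sum_{\phi\in\Phi_m}|\phi(z)|^2.
\]
Then $\|z\|\le2D^2|z|_m$, and $|\phi(z)|\le2^{-m}|z|_m$ for $\phi\in\Phi_m$. Also $|y_k'|_m^2\le4D^4+1$ for $k\in L_{m+1}$. Orthogonalize these $y_k'$ with respect to $|\cdot|_m$, in increasing order of $k$ and without normalizing. We obtain $\tilde y_k\in y_k+[y_1,\dots,y_{k-1}]$ with $|\tilde y_k|_m\le3D^2$. For $k\in L_1$ put $\tilde y_k=y_k$.

Given scalars $c_k$, put $z_m=\sum_{k\in L_m}c_k\tilde y_k$ and $\gamma_m=6D^4(\sum_{k\in L_m}c_k^2)^{1/2}$. We have shown that
\[
\|z_{m+1}\|\le\gamma_{m+1},\qquad|\phi(z_{m+1})|\le2^{-m}\gamma_{m+1}\quad(\phi\in\Phi_m).
\]
Let $y\in E_1+\dots+E_{m-1}$. The norming property of $\Phi_m$ gives $\|y-z_{m+1}\|\ge\|y\|-2^{-m}(\|y\|+\gamma_{m+1})$. Hence
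\[
\|y-z_{m+1}\|^2\ge(1-3\cdot2^{-m})\|y\|^2-2^{-m}\gamma_{m+1}^2,
\]
and by (\ref{smooth}),
\[
\|y+z_{m+1}\|^2\le(1+3\cdot2^{-m})\|y\|^2+(D+1)\gamma_{m+1}^2.
\]
Iterate this separately for $z_2+z_4+\cdots$ and for $z_3+z_5+\cdots$. The square of the norm of each sum is at most $e^3(D+1)\sum\gamma_m^2$. Finally, $\|z_1\|\le N(4)^{1/2}\|c\|_2$. This proves (\ref{gs}) with an absolute constant.
\end{proof}

\begin{thebibliography}{99}

\bibitem{am} Y. Ameur, The Calder\'on problem for Hilbert couples, Ark. Mat. 41 (2003), 203--231.

\bibitem{ac} Y. Ameur and M. Cwikel, On the $K$-divisibility constant for some special finite-dimensional Banach couples, arXiv:math/0512234.

\bibitem{an} S. V. Astashkin and P. G. Nilsson, $S$-decomposable Banach lattices, optimal sequence spaces and interpolation, arXiv:2308.00112.

\bibitem{bcl} K. Ball, E. A. Carlen and E. H. Lieb, Sharp uniform convexity and smoothness inequalities for trace norms, Invent. Math. 115 (1994), 463--482.

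\bibitem{be} S. F. Bellenot, The Banach space $T$ and the fast growing hierarchy from logic, Israel J. Math. 47 (1984), 305--313.

\bibitem{bk} Y. Brudnyi and N. Krugljak, \textit{Interpolation Functors and Interpolation Spaces, Volume 1}, North Holland, Amsterdam 1991.

\bibitem{bs} Y. Brudnyi and A. Shteinberg, Calder\'on constants of finite-dimensional couples, Israel J. Math. 101 (1997), 289--322.

\bibitem{cs} P. G. Casazza and T. J. Shura, \textit{Tsirelson's Space}, Lecture Notes in Math. 1363, Springer, Berlin 1989.

\bibitem{cw} M. Cwikel, Monotonicity properties of interpolation spaces, Ark. Mat. 14 (1976), 213--236.

\bibitem{cn} M. Cwikel and P. G. Nilsson, Interpolation of weighted Banach lattices, Mem. Amer. Math. Soc. 165 (2003), no. 787, 1--105.

\bibitem{gk} I. C. Gohberg and M. G. Krein, \textit{Introduction to the Theory of Linear Nonselfadjoint Operators}, Amer. Math. Soc., Providence 1969.

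\bibitem{ja} R. C. James, Weak compactness and reflexivity, Israel J. Math. 2 (1964), 101--119.

\bibitem{jan} S. Janson, Minimal and maximal methods of interpolation, J. Funct. Anal. 44 (1981), 50--73.

\bibitem{jo} W. B. Johnson, Banach spaces all of whose subspaces have the approximation property, in: \textit{Special Topics of Applied Mathematics}, North Holland, Amsterdam 1980, 15--26.

\bibitem{jkmr} W. B. Johnson, H. K\"onig, B. Maurey and J. R. Retherford, Eigenvalues of $p$-summing and $\ell_p$-type operators in Banach spaces, J. Funct. Anal. 32 (1979), 353--380.

\bibitem{lt} J. Lindenstrauss and L. Tzafriri, On the complemented subspaces problem, Israel J. Math. 9 (1971), 263--269.

\bibitem{lt2} J. Lindenstrauss and L. Tzafriri, \textit{Classical Banach Spaces II}, Springer, Berlin 1979.

\bibitem{ov1} V. I. Ovchinnikov, On estimates of interpolation orbits, Mat. Sb. 115 (1981), 642--652.

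\bibitem{ov2} V. I. Ovchinnikov, Coherent trace-class operators in Hilbert couples, Math. Notes 63 (1998), 764--769.

\bibitem{ov3} V. I. Ovchinnikov, Interpolation orbits in couples of $L_p$ spaces, C. R. Math. Acad. Sci. Paris 334 (2002), 881--884.

\bibitem{pe} A. Pe\l czy\'nski, All separable Banach spaces admit for every $\varepsilon>0$ fundamental total and bounded by $1+\varepsilon$ biorthogonal sequences, Studia Math. 55 (1976), 295--304.

\bibitem{sed} A. A. Sedaev, Description of interpolation spaces for the couple $(L^p_{\alpha_0},L^p_{\alpha_1})$ and some related problems, Soviet Math. Dokl. 14 (1973), 538--541.

\bibitem{sp} G. Sparr, Interpolation of weighted $L^p$ spaces, Studia Math. 62 (1978), 229--271.

\end{thebibliography}
\end{document}
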